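# Secrecy Capacity Region of the MIMO Multiple Access Wiretap Channel at High SNR for All Fixed Channel Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user multiple-input multiple-output (MIMO) multiple access wiretap channel with fixed gains and arbitrary numbers of antennas at all four terminals. For every choice of channel matrices, we give a polygon $\mathcal D$, defined by ranks, and an explicit arithmetic function $\Delta(P)$. The distance between the secrecy capacity region and $\frac12\log P\cdot\mathcal D$ is $\Theta(\Delta(P))+O(1)$. For almost all channels $\Delta$ is bounded, which determines the whole region to within a constant gap. We also identify exactly the channels that lose secure degrees of freedom (s.d.o.f.) relative to $\mathcal D$, and find the loss to within a constant factor. The sum rate result extends to any number of users when the legitimate terminals have $N$ antennas each and the eavesdropper has at most $N$.

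## 1 Introduction

We consider a multiple access wiretap channel with fixed gains, in which transmitter $i$ has $M_i$ antennas, the receiver has $N$ and the eavesdropper has $K$. For two users with $M_1=M_2=N$, Mukherjee and Ulukus [1] showed that the sum s.d.o.f. is
$$\min\left\{N,\ (2N-K)^+,\ \tfrac23\max(N,2N-K)\right\}\tag{1}$$
for almost all gains. This determines the sum secrecy capacity up to $o(\log P)$, outside an unspecified null set. Our goal is to describe the entire capacity region, for all antenna numbers and all matrices, together with the exact order of the remainder.

We split the receiver space into three layers, which carry $1$, $\frac23$ and $\frac12$ s.d.o.f. per dimension. The outer two need only beamforming and artificial noise. In the middle layer we use the alignment pattern of [3], but replace the scalar PAM constellation by a sum of PAM symbols along randomly drawn vectors. Each vector costs a bounded number of bits. The number of vectors needed is governed by $\Delta(P)$, which measures how nearly the aligned signal directions satisfy a linear relation with small integer coefficients.

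The converse shows that this cost is unavoidable. We keep track of the slack in the usual entropy bounds. Small slack forces the randomness of the transmitters to be almost closed under addition, and an integer relation then prevents the signals from filling the receiver space.

*Related Work:* Cooperative jamming for this channel goes back to Tekin and Yener [2]. Xie and Ulukus found the single-antenna sum s.d.o.f. [3] and s.d.o.f. region [4] for almost all gains. Our basic entropy bounds are versions of their secrecy penalty and role of a helper lemmas, as in [1]. The MIMO channel with a helper is treated in [5], and the case of an unknown eavesdropper channel in [6]. Finite SNR bounds for single antennas appear in [7], [8]. For the X channel, [9] obtains a constant gap outside an outage set.

The use of additive combinatorics to prove a loss at rational gains comes from work on the interference channel [10], [11]. Our Lemma 2 is a variant of the inequalities for sums of dilates in [11], [12]. The averaging in Lemma 4 follows the energy method for random projections [13]. Rational subspaces play a similar obstructing role in Diophantine approximation [14].

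## 2 System Model

The channel with $L$ users is
$$Y(t)=\sum_{i=1}^L\mathbf H_iX_i(t)+N_Y(t),\qquad Z(t)=\sum_{i=1}^L\mathbf G_iX_i(t)+N_Z(t).$$
The real matrices $\mathbf H_i$ and $\mathbf G_i$ have sizes $N\times M_i$ and $K\times M_i$, and are known everywhere. The noises are white and standard Gaussian. Each input has average power at most $P\ge1$; our schemes also meet the corresponding peak constraint. We treat two cases:

- $L=2$, with no assumption on the matrices;
- $L\ge3$, with every $\mathbf H_i$ invertible and every $\mathbf G_i$ of rank $K$, so that $K\le N$.

The messages $W=(W_1,\dots,W_L)$ are independent and uniform, and the encoders randomize independently. Rates $(R_i)$ are achievable if the error probability and $\frac1nI(W;Z^n)$ can be made to vanish as the block length $n$ grows. Let $C(P)$ be the sum secrecy capacity.

Logarithms are to base 2. We write
$$\ell=\tfrac12\log P,\qquad m=L(L-1)+1,\qquad \Lambda(M)=\tfrac12\log\det(I+PMM^T).$$
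The letter $c$ denotes positive constants that depend only on $L$. Constants in $O(\cdot)$ may depend on the channel matrices, but on nothing else.

## 3 Main Result

Let $\mathcal K$ be the space of input tuples that align at the eavesdropper, and let $A_i$ record how they reach the receiver:
$$\mathcal K=\{x=(x_1,\dots,x_L):\mathbf G_1x_1=\dots=\mathbf G_Lx_L\},\qquad A_ix=\mathbf H_ix_i .$$
Define
$$\mathcal E=\{\xi=(\xi_1,\dots,\xi_L)\in\mathcal K^L:A_1\xi_1=\dots=A_L\xi_L\}$$
and the nested subspaces
$$\mathcal Y_0=\sum_iA_i\Big(\bigcap_{j\ne i}\ker A_j\Big),\qquad \mathcal Y_1=\operatorname{span}\{A_i\xi_j:\xi\in\mathcal E,\ 1\le i,j\le L\},\qquad \mathcal Y_2=\sum_i\operatorname{Im}A_i .$$
With $r_k=\dim\mathcal Y_k$, $s=r_1-r_0$ and $p=(r_2-r_1)/2$, put
$$d^*=r_0+\frac{m-1}{m}\,s+p .$$

Let $J$ be the orthogonal projection onto $\mathcal F=\mathcal Y_1\cap\mathcal Y_0^\perp$, and define $T_{ij}:\mathcal E\to\mathcal F$ by $T_{ij}\xi=JA_i\xi_j$. Since $T_{11}=\dots=T_{LL}$, these maps form a list $T_1,\dots,T_m$. For a $\rho\times m$ matrix $w$, let $\|w\|$ be its largest absolute entry, and let
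$$T_w=\Big[\sum_kw_{1k}T_k\ \ \cdots\ \ \sum_kw_{\rho k}T_k\Big].$$
The arithmetic term is
$$\Delta(P)=\sup_w\frac{\big(\frac{\rho s}{m}\,\ell-\Lambda(T_w)\big)^+}{\log(2\|w\|)},\tag{2}$$
where $w$ ranges over integer $\rho\times m$ matrices of rank $\rho$, for $1\le\rho\le m$. Note that $\Delta=0$ if $s=0$.

**Theorem 1.** *There are constants $c_1,c_2>0$, depending only on $L$, such that for every channel of Section 2 and all $P\ge1$,*
$$c_1\Delta(P)-O(1)\ \le\ d^*\ell-C(P)\ \le\ c_2\Delta(P)+O(1).$$

For two users, let $\alpha_i=\operatorname{rank}A_i$, $a_1=\dim A_1(\ker A_2)$ and $a_2=\dim A_2(\ker A_1)$. Let $\mathcal D$ be the set of $(d_1,d_2)\ge0$ with
$$d_i\le\alpha_i,\qquad 2d_1+d_2\le r_2+a_1,\qquad d_1+2d_2\le r_2+a_2,\qquad d_1+d_2\le d^*.$$

**Theorem 2.** *For every two-user channel, each achievable pair is within $O(1)$ of $\ell\mathcal D$, and each point of $\ell\mathcal D$ is within $c\Delta(P)+O(1)$ of an achievable pair.*

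The sum $d^*$ is attained on $\mathcal D$ (Section 5.3). By Theorem 1, the distance between the two regions is therefore $\Theta(\Delta(P))+O(1)$.

The following corollaries evaluate $\Delta$. For $s>0$, let $\mu(w)$ be the $\lceil\rho s/m\rceil$-th largest singular value of $T_w$, taken as zero if there are fewer. Put
$$\Delta_\infty=\max_w\frac{(\rho s/m-\operatorname{rank}T_w)^+}{\log(2\|w\|)}.$$

**Corollary 1.** *Let $s>0$.*

*(a) $C(P)=d^*\ell+O(1)$ if and only if, for some $\tau$, we have $\mu(w)\ge(2\|w\|)^{-\tau}$ for all $w$ in (2).*

*(b) All limit points of $d^*-C(P)/\ell$ as $P\to\infty$ lie in $[c_1\Delta_\infty,c_2\Delta_\infty]$. In particular, the sum s.d.o.f. is $d^*$ if and only if $\Delta_\infty=0$.*

For two users, we use Kronecker's theorem [15]. In suitable complex bases, $(A_1,A_2)$ is a direct sum of $(k+1)\times k$ *tall* blocks, their transposes (*wide* blocks), and Jordan blocks with eigenvalues in $\mathbb C\cup\{\infty\}$. Shorten each Jordan block at $0$ or $\infty$ by one, discarding it if it becomes empty. Let $\sigma$ be the total size of the resulting Jordan blocks, plus $\sum(k-2)^+$ over the tall and wide blocks. For a binary form $f$, let $\nu(f)$ count the resulting Jordan blocks whose eigenvalue is a root of $f$.

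**Corollary 2.** *For $L=2$, $\Delta_\infty$ lies between one and two times*
$$\max_f\frac{\big(\nu(f)-\frac13\sigma\deg f\big)^+}{\log(2\|f\|)},$$
*where $f$ ranges over irreducible integer binary forms of degree 1 or 2, and $\|f\|$ is the largest absolute coefficient.*

**Corollary 3.** *For Lebesgue almost all channels, $\Delta$ is bounded. For $L=2$, with $\kappa=(M_1+M_2-K)^+$, almost all channels have*
$$\alpha_i=\min(N,M_i,\kappa),\qquad a_i=\min(\alpha_i,\kappa-\alpha_{3-i}),\qquad r_2=\min(N,\alpha_1+\alpha_2),$$
$$d^*=\min\Big\{N,\ \kappa,\ \frac{2N+2\kappa-\alpha_1-\alpha_2}{3}\Big\}.\tag{3}$$
*For $L\ge3$ and $K\le N$, almost all channels have $d^*=\min\{N,\ L(LN-K)/m\}$.*

For $M_1=M_2=N$, (3) reduces to (1). Thus the $o(\log P)$ remainder in [1] is $O(1)$ for almost all fixed channels.

As an example, let all four matrices be invertible $N\times N$ matrices, and put $\mathbf T=\mathbf H_1\mathbf G_1^{-1}\mathbf G_2\mathbf H_2^{-1}$. The sum s.d.o.f. is $2N/3$ exactly when
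$$\dim\ker f(\mathbf T)\le\tfrac N3\deg f$$
for every irreducible rational polynomial $f$ of degree 1 or 2. For $N=2$, the value $4/3$ is attained when $\mathbf T$ has eigenvalues $\sqrt2,\sqrt3$, but not when it has eigenvalues $\pm\sqrt2$. For $N\ge3$, distinct eigenvalues already give a constant gap, even if they are all rational (Section 6.2).

## 4 Proof of the Converse

### 4.1 Preliminaries

**Lemma 1.** *(a) If $L\ge3$, then $\mathcal Y_1=\mathbb R^N$ and $\mathcal Y_0=\sum_i\mathbf H_i\ker\mathbf G_i$, and each map $\xi\mapsto A_i\xi_j$ takes $\mathcal E$ onto $\mathbb R^N$.*

*(b) If $L=2$, let $\mathcal K_1=A_1^{-1}(\operatorname{Im}A_2)+A_2^{-1}(\operatorname{Im}A_1)$. Then $(x,x')\mapsto A_1x+A_2x'$ induces an isomorphism $(\mathcal K/\mathcal K_1)^2\to\mathcal Y_2/\mathcal Y_1$. In particular, $\dim\mathcal K/\mathcal K_1=p$.*

*Proof.* In (a), each $A_i$ is onto, so any $\xi_j\in\mathcal K$ extends to an element of $\mathcal E$. Also, $A_jx=0$ means $x_j=0$, which gives the formula for $\mathcal Y_0$.

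In (b), $\mathcal K_1$ is spanned by the components of elements of $\mathcal E$, so $\mathcal Y_1=A_1\mathcal K_1+A_2\mathcal K_1$. The map is clearly onto. If $A_1x+A_2x'=A_1k+A_2k'$ with $k,k'\in\mathcal K_1$, then $(x-k,k'-x')\in\mathcal E$. Hence $x,x'\in\mathcal K_1$. ∎

For a sequence $V$ of $n$ vectors, let $[V]$ be its coordinatewise integer part, and write $H[V]=H([V])$. Linear maps act letter by letter, and quotients are identified with orthogonal complements. We use three facts, which also hold under conditioning.

**(Q1)** Suppose $V$ is a linear function of $V_1,\dots,V_k$, of norm $O(1)$, plus an error of mean square $O(1)$ per letter. Then $H([V]\mid[V_1],\dots,[V_k])=O(n)$, and we say that $V_1,\dots,V_k$ *determine* $V$. This holds because an integer sequence of mean square $O(1)$ per letter has entropy $O(n)$.

**(Q2)** If $V$ has mean square at most $\beta P$ per letter, with $\beta\ge1$, then $H[MV]\le n\Lambda(M)+O(n\log2\beta)$ for every $M$ with $O(1)$ rows. To see this, add a uniform dither to $[MV]$ and apply the Gaussian maximum entropy bound. In particular, $k$ dimensions of power $O(P)$ carry at most $nk\ell+O(n)$ bits.

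**(Q3)** For independent $V,V'$, we have $I(V;[V+V'])=H[V+V']-H[V']+O(n)$. Indeed, the entries of $[V+V']-[V]-[V']$ are 0 or 1.

### 4.2 Reduction to a noiseless channel

Fix a reliable and secure code with $n$ large, and let $R=\sum_iR_i$.

For $L=2$, let $(\mathcal Y_*,p_*)$ be either $(\mathcal Y_1,p)$ or $(\mathcal Y_2,0)$. Let $S_i$ and $\Omega_i$ be the integer parts of the components of $\mathbf H_iX_i^n$ in $\mathcal Y_*$ and $\mathcal Y_*^\perp$, and put $\Omega=(\Omega_1,\Omega_2)$. The output $Z^n$ determines $(\mathbf H_1X_1^n,\mathbf H_2X_2^n)$ modulo
$$\mathcal R=\{(A_1x,-A_2x):x\in\mathcal K\}.$$
By Lemma 1, the projection of $\mathcal R$ to $(\mathcal Y_*^\perp)^2$ has dimension $p_*$. Hence $H(\Omega|Z^n)\le np_*\ell+O(n)$. Let $[\Gamma_1\ \Gamma_2]$ be a linear map on $\mathcal Y_*^2$ with kernel $\mathcal R\cap\mathcal Y_*^2$.

For $L\ge3$, take $S_i=[\mathbf H_iX_i^n]$, $\Gamma_i=\mathbf G_i\mathbf H_i^{-1}$, $p_*=0$ and $\Omega$ empty.

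In both cases $\sum_i\ker\Gamma_i=\mathcal Y_0$. Put $\bar Y=\sum_iS_i$ and $\bar Z=\sum_i\Gamma_iS_i$. The pair $(Z^n,\Omega)$ determines $\bar Z$. The noiseless part of $Y^n$ is within a bounded distance of a function of $(\Omega,\bar Y)$. Therefore
$$I(W;Y^n)\le I(W;\Omega)+I(W;\bar Y|\Omega)+O(n),$$
$$I(W;Z^n)\ge I(W;\Omega)+I(W;[\bar Z]\,|\,\Omega)-np_*\ell-O(n).$$
Fano's inequality and secrecy give
$$nR\le np_*\ell+\Phi+O(n),\qquad \Phi=I(W;\bar Y|\Omega)-I(W;[\bar Z]\,|\,\Omega).\tag{4}$$

Given $\Omega$, the pairs $(W_i,S_i)$ are independent. From now on, conditioning on $\Omega$ is understood in all quantities that involve the $S_i$. Write
$$y=H(\bar Y),\quad y'=H(\bar Y|W),\quad z=H[\bar Z],\quad z'=H[\bar Z\,|\,W],\quad z_i=H[\Gamma_iS_i].$$
Then $\Phi=y-y'-z+z'$ and $\Phi\le H(\bar Y\mid[\bar Z])$. By (Q3), $z\ge z_i-O(n)$.

### 4.3 Individual and weighted bounds for two users

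The output $Z^n$ determines $\mathbf H_1X_1^n$ modulo $\operatorname{Im}A_1$. Thus
$$nR_1\le I(W_1;[\mathbf H_1X_1^n])+O(n)\le I(W_1;Z^n)+n\alpha_1\ell+O(n),$$
so $R_1\le\alpha_1\ell+O(1)$.

Next take $\mathcal Y_*=\mathcal Y_2$. Since $\dim\ker\Gamma_1=a_1$, we have $H(S_1)\le z+na_1\ell+O(n)$. By (4),
$$nR\le H(S_1)+H(S_2)-z+O(n)\le H(S_2)+na_1\ell+O(n).$$
Here $I(W_1;\Omega)\le I(W_1;Z^n)+H(\Omega|Z^n)=O(n)$, so also
$$nR_1\le I(S_1;\bar Y)+O(n)\le nr_2\ell-H(S_2)+O(n).$$
Adding gives $2R_1+R_2\le(r_2+a_1)\ell+O(1)$. The bounds with the users exchanged follow in the same way.

### 4.4 The sum bound and its slack

For the rest of Section 4, take $\mathcal Y_*=\mathcal Y_1$. Define
$$D_1=nr_1\ell-y,\qquad D_2=z-z',\qquad D_3=\sum_i(z-z_i),\qquad D_4=\sum_i\big(y'-H(S_i|W)\big).$$
Each of these, and each summand, is at least $-O(n)$.

Since $J$ vanishes on $\ker\Gamma_i$, we can write $J=J_i\Gamma_i$ on $\mathcal Y_1$. Hence the $\Gamma_iS_i$ determine $J\bar Y$, and
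$$H(\bar Y\mid[\bar Z])\le nr_0\ell+\sum_iz_i-z+O(n).$$
Also $z'\le\sum_iH(S_i|W)$. We obtain
$$\begin{aligned}\Phi&\le nr_0\ell+(L-1)z-D_3+O(n),\\ \Phi&=y-y'-D_2,\\ \Phi&\le y+(L-1)y'-z-D_4.\end{aligned}$$
Add these with weights $1$, $(L-1)^2$ and $L-1$, which sum to $m$. With $\Psi=n(r_1-s/m)\ell-\Phi$, the result is
$$(m-1)D_1+(L-1)^2D_2+D_3+(L-1)D_4\le m\Psi+O(n).$$
Consequently
$$\Psi\ge-O(n),\qquad D_k\le c\Psi+O(n),\qquad y'\le\frac{ns\ell}{m}+\Psi+O(n),\tag{5}$$
and (4) becomes
$$nR\le nd^*\ell-\Psi+O(n).\tag{6}$$
It remains to bound $\Psi$ from below.

### 4.5 Integer combinations of the transmitted signals

**Lemma 2.** *Let $S_1,\dots,S_L$ be independent integer vectors of finite entropy, and let $D=\sum_j\big(H(\sum_iS_i)-H(S_j)\big)$. Let $U$ be an integer combination of $L^2$ independent copies of variables among the $S_j$, with coefficients at most $a\ge1$ in absolute value. Then*
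$$H(U)\le H(S_1)+L^2(4+7\log a)D.$$

*Proof.* Write $\delta(X|V)=H(X+V)-H(V)=I(X;X+V)$, with $X$ and $V$ taken independent. Data processing gives $\delta(X|V+V')\le\delta(X|V)$. For independent variables it follows that
$$\delta(X+X'|V)\le\delta(X|V)+\delta(X'|V),\qquad \delta(X|V)\le\delta(X|V')+\delta(V'|V).$$
If $V,V'$ are independent of each other and of $(X,X')$, then, even for dependent $X,X'$,
$$\delta(X+X'|V+V')\le I(X,X';X+V,X'+V')\le\delta(X|V)+\delta(X'|V').$$

Let $S,S',S''$ be independent copies of $S_1$, and put $\psi(k)=\delta(kS|S')$. Then $\psi(1)\le\delta(S_1|S_2)+\delta(S_2|S_1)\le D$. Scaling both arguments by a nonzero integer leaves $\delta$ unchanged, so $\psi(kk')\le\psi(k)+\psi(k')$. Moreover,
$$\psi(k+1)\le\delta(kS+S\,|\,S'+S'')+\delta(S'+S''|S)\le\psi(k)+3\psi(1).$$
Hence $\psi(2)\le4\psi(1)$, and binary expansion gives $\psi(k)\le(1+7\log k)D$ for $k\ge1$. For negative coefficients, note that
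$$2H(S+S'')\ge H(S+S'',S'+S'')\ge H(S-S')+H(S''),$$
which gives $\psi(-1)\le2\psi(1)$. So, for $k\ne0$,
$$\delta(kS_j|S_1)\le\delta(S_j|S_1)+\psi(k)\le(4+7\log|k|)D.$$
Finally, $H(U)\le H(S_1)+\delta(U|S_1)$, and $\delta(\cdot|S_1)$ is subadditive. ∎

### 4.6 Proof of $\Psi\ge n\Delta/c-O(n)$

Given $(\Omega,W)$, let $S_j^{(i)}$, $1\le i,j\le L$, be independent, with $S_j^{(i)}$ distributed as $S_j$. Put
$$\bar Z^{(i)}=\sum_j\Gamma_jS_j^{(i)},\qquad B=\sum_iJ_i\bar Z^{(i)}.$$

*Step 1: $B$ nearly fills $\mathcal F$.* Given $\Omega$, let $(S_i')$ be a copy of $(S_i)$, independent of $W$ and of all $S_j^{(i)}$. Then
$$J\sum_iS_i'+B=\sum_iJ_i\big(\Gamma_iS_i'+\bar Z^{(i)}\big),$$
and the pairs $(S_i',\bar Z^{(i)})$ are independent given $W$. By (Q1) and (Q3),
$$H[J\bar Y]\le H[B|W]+\sum_iI\big(S_i';[\Gamma_iS_i'+\bar Z^{(i)}]\,\big|\,W\big)+O(n).$$
By (Q3), removing the conditioning on $W$ from a term in the sum costs at most $D_2+O(n)$. Then choose $j\ne i$ and reveal all $S_k^{(i)}$ with $k\ne j$. This bounds the term by
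$$H[\Gamma_iS_i+\Gamma_jS_j]-z_j+D_2+O(n)\le D_3+D_2+O(n).$$
Since $H[J\bar Y]\ge ns\ell-D_1-O(n)$, (5) yields
$$ns\ell\le H[B|W]+c\Psi+O(n).\tag{7}$$

*Step 2: $B$ can be expressed through the $T_{ij}$.* Let $\mathcal U=\{A_1\xi_1:\xi\in\mathcal E\}$. We claim that
$$H[S_j\bmod\mathcal U\,|\,W]\le c\Psi+O(n).\tag{8}$$
For $L\ge3$ this is trivial, because $\mathcal U=\mathbb R^N$.

For $L=2$ we have $\mathcal U=\operatorname{Im}A_1\cap\operatorname{Im}A_2$. Each of $S_1$ and $\bar Z$ determines $S_1\bmod\operatorname{Im}A_1$, so
$$H[S_1\bmod\operatorname{Im}A_1]\le I(S_1;[\bar Z])+O(n)\le D_3+O(n).$$
The same holds for $S_2\bmod\operatorname{Im}A_2$. That variable and $\bar Y$ determine $S_1\bmod\operatorname{Im}A_2$, so
$$H[S_1\bmod\operatorname{Im}A_2\,|\,W]\le I(S_1;\bar Y|W)+D_3+O(n)\le D_4+D_3+O(n).$$
This proves (8) for $j=1$, and $j=2$ is symmetric.

Choose a linear map $\Xi:\mathcal Y_1\to\mathcal E$ with $A_1(\Xi u)_1=u$ for $u\in\mathcal U$. For $\xi\in\mathcal E$, the definition of the $\Gamma_i$ gives $\Gamma_jA_j\xi_j=\Gamma_iA_i\xi_j$. Hence $J_i\Gamma_j=T_{ij}\Xi$ on $\mathcal U$. So $B$ differs from
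$$B'=\sum_{i,j}T_{ij}\Xi S_j^{(i)}$$
by a fixed linear function of the $S_j^{(i)}\bmod\mathcal U$. By (8), inequality (7) holds with $B'$ in place of $B$.

*Step 3: an integer relation compresses $B'$.* Fix $w$ as in (2). Complete its rows to a basis of $\mathbb R^m$ with $m-\rho$ unit vectors, indexed by a set $\mathcal I$. Let $q\ge1$ be the absolute determinant of this basis. By Cramer's rule,
$$qB'=\sum_{k\in\mathcal I}T_k\Xi U_k+T_w(\Xi U_1',\dots,\Xi U_\rho'),$$
where each $U_k$ and $U_k'$ is an integer combination of the $S_j^{(i)}$ with coefficients at most $m!\,\|w\|^m$.

Apply Lemma 2 to each $U_k$, conditionally on $(\Omega,W)$, and apply (Q2) to the last term. Since $qB'$ determines $B'$ and $H(S_1|W)\le y'$,
$$H[B'|W]\le(m-\rho)y'+n\Lambda(T_w)+\big(cD_4+O(n)\big)\log(2\|w\|).$$
Combining this with (5) and (7),
$$n\Big(\frac{\rho s}{m}\ell-\Lambda(T_w)\Big)\le\big(c\Psi+O(n)\big)\log(2\|w\|).$$
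The constants do not depend on $w$, so $\Psi\ge n\Delta/c-O(n)$. With (6) and Section 4.3, this proves the converse parts of both theorems.

## 5 Achievable Schemes

Each scheme specifies finite-valued information symbols $V_i$ for user $i$, together with jamming symbols drawn afresh in each channel use. Put $V=(V_1,\dots,V_L)$.

User $i$ employs a random wiretap code against an eavesdropper who observes $Z$ and all $V_j$ with $j\ne i$. Averaged over the codebooks, the other users' symbols are i.i.d. The random coding theorem for the wiretap channel [16] then gives vanishing error and leakage at all rates below $I(V_i;Y)-I(V_i;Z\,|\,V_j,j\ne i)$. By independence of the messages,
$$I(W;Z^n)\le\sum_iI(W_i;Z^n\,|\,V_j^n,j\ne i).$$
Hence the rates
$$R_i=\big(H(V_i)-H(V|Y)-I(V;Z)\big)^+\tag{9}$$
are simultaneously achievable.

### 5.1 A random constellation

We begin with a counting estimate.

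**Lemma 3.** *Let $\rho\le m$, $g\ge m(s+2)$ and $1\le b_1\le\dots\le b_\rho$. Let $u$ range over integer $g\times\rho$ matrices of rank $\rho$ whose $j$th column has entries at most $b_j$ in absolute value. Form $\hat u$ by dividing column $j$ by $b_j$, and let $\varepsilon(u)$ be the minimum of 1 and the least singular value of $\hat u$. Then*
$$\sum_u\varepsilon(u)^{-s}\le c^g(b_1\cdots b_\rho)^g.$$

*Proof.* Let $\pi_j$ be the largest absolute $j\times j$ minor in the first $j$ columns of $\hat u$. Put $\pi_0=1$ and $t_j=\pi_j/\pi_{j-1}$. Then $\varepsilon(u)\ge\pi_\rho/c=t_1\cdots t_\rho/c$. Integrality gives $\pi_j\ge b_j^{-m}$, so $t_j\ge b_j^{-m}/m!$.

Fix the first $j-1$ columns, and $j-1$ rows that attain $\pi_{j-1}$. Once column $j$ is chosen in these rows, the condition $t_j\le t$ confines each remaining entry to an interval of length $2tb_j$. So at most $(3b_j)^{j-1}(1+2tb_j)^{g-j+1}$ columns have $t_j\le t$.

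There are no such columns unless $1/b_j\le ct^{1/m}$. For $t\le1$, the count is therefore at most
$$(cb_j)^gt^{(g-m)/m}\le(cb_j)^gt^{s+1}.$$
A dyadic sum shows that $\sum t_j^{-s}\le(cb_j)^g$, where the sum is over column $j$. Now sum over the columns from last to first. ∎

**Lemma 4.** *Let $T_1,\dots,T_m$ be any linear maps from a Euclidean space $\mathcal E$ to an $s$-dimensional Euclidean space, with $s\ge1$, and define $\Delta$ by (2). Fix $\gamma>0$, and set*
$$g=\lceil\Delta\rceil+m^2(s+3),\qquad Q=\lfloor P^{s/(2mg)}\rfloor .$$
*There is a linear map $\Theta:\mathbb R^g\to\mathcal E$, of magnitude at most $\gamma\sqrt P$ on $\{1,\dots,Q\}^g$, with the following property. If $k_1,\dots,k_m$ are independent and uniform on that set, and $N_0$ is standard Gaussian noise, then*
$$h\Big(\sum_jT_j\Theta k_j+N_0\Big)\ge s\ell-cg-O(1).$$
*Here $c$ depends only on $m$, and $O(1)$ only on $s$, $m$, $\gamma$ and $\dim\mathcal E$.*

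*Proof.* Let the columns of $\Theta$ be $a\theta_1,\dots,a\theta_g$, where the $\theta_l$ are independent standard Gaussian vectors and
$$a=\frac{\gamma\sqrt P}{Qg\sqrt{3\dim\mathcal E}}.$$
The magnitude bound holds when $\sum_l\|\theta_l\|^2\le3g\dim\mathcal E$. This has probability at least $2/3$.

Let $\varphi$ be the density of the output. Then $h\ge-\log\int\varphi^2$, and $\int\varphi^2$ is the density at zero of the difference of two independent outputs. The differences of the symbols form an integer $g\times m$ matrix $f$ with $\|f\|\le Q$, which takes each value with probability at most $Q^{-mg}$. Given $f$, and averaging over the $\theta_l$, the difference of the outputs is Gaussian with covariance $2I+a^2T_fT_f^T$. Therefore
$$\mathbb E\int\varphi^2\le O(g^s)\,Q^{-mg}\sum_{\|f\|\le Q}\det\big(I+PQ^{-2}T_fT_f^T\big)^{-1/2}.\tag{10}$$

We show that the sum is at most $c^g$. The term $f=0$ equals 1. If $f$ has rank $\rho\ge1$, consider the lattice of integer vectors in its row space. This lattice has a reduced basis [17], that is, a basis $w_1,\dots,w_\rho$ whose product of lengths is at most $c$ times the covolume. It follows that
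$$|u_j|\,\|w_j\|\le c_0\Big\|\sum_lu_lw_l\Big\|$$
for all coefficients $u_l$, with $c_0\ge1$ depending only on $m$.

Let $w$ have these rows, in order of decreasing norm. Then $f=uw$, with $u$ as in Lemma 3 and $b_j=c_0Q/\|w_j\|\ge1$. Moreover,
$$Q^{-2}f^Tf\succeq\big(\varepsilon(u)/\|w\|\big)^2\,w^Tw.$$
The matrix $T_fT_f^T=\sum_{j,k}(f^Tf)_{jk}T_jT_k^T$ is monotone in $f^Tf$. By (2), the term of $f$ in (10) is thus at most
$$\Big(\frac{\|w\|}{\varepsilon(u)}\Big)^s2^{-\Lambda(T_w)}\le\Big(\frac{\|w\|}{\varepsilon(u)}\Big)^s(2\|w\|)^{\Delta}\,Q^{-\rho g}.$$
By Lemma 3, summing over $u$ gives at most $c^g\|w\|^{s+\Delta-g}$. Since $g\ge s+\Delta+m^2+1$, the sum over $w$ is at most $c^g$.

Finally, $Q^{-mg}\le2^{mg}P^{-s/2}$ and $g^s=O(2^g)$. So (10) is $O(c^gP^{-s/2})$. By Markov's inequality, some $\Theta$ meets the magnitude bound and has $\int\varphi^2$ at most three times this value. ∎

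### 5.2 Scheme for the sum rate

Let $\gamma$ be a small constant that ensures the power constraint. A *direct stream* of user $i$ along $x\in\mathcal K$ works as follows. User $i$ sends $\gamma vx_i$, and another user $j$ sends $\gamma v'x_j$. The information symbol $v$ and the jamming symbol $v'$ are independent and uniform on $\{1,\dots,\lceil\sqrt P\rceil\}$. The eavesdropper's output depends only on $v+v'$, so the stream leaks at most one bit.

We superpose three layers.

1. Use $r_0$ direct streams. A stream of user $i$ has $x\in\bigcap_{j\ne i}\ker A_j$, and the received directions $A_ix$ form a basis of $\mathcal Y_0$.
2. If $s>0$, take $\Theta$ from Lemma 4 and independent uniform $k_{ij}\in\{1,\dots,Q\}^g$. For each $j$, user $i$ sends the $i$th component of the tuple $(\Theta k_{ij})_j\in\mathcal K$. The symbol $k_{ij}$ is information if $i\ne j$, and jamming if $i=j$.
3. If $L=2$, use $p$ direct streams along a basis of $\mathcal K$ modulo $\mathcal K_1$.

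At the eavesdropper, the second layer depends only on the $L$ sums $\sum_ik_{ij}$. Each leaks at most $g\log(LQ)-g\log Q=g\log L$ bits. Hence
$$I(V;Z)\le cg+O(1).$$

At the receiver, expand $h(Y)$ by the chain rule over $\mathcal Y_2\cap\mathcal Y_1^\perp$, $\mathcal F$ and $\mathcal Y_0$, in this order. The rest of $Y$ is pure noise.

- By Lemma 1(b), the first component determines all $2p$ symbols of the third layer. It contributes at least $2p\ell-O(1)$.
- Given the third layer and $k_{22},\dots,k_{LL}$, the second component is a translate of the output in Lemma 4. It contributes at least $s\ell-cg-O(1)$.
- Given the other two layers, the last component contributes at least $r_0\ell-O(1)$.

Given $V$, the receiver sees the jamming only through $\sum_ik_{ii}$ and the $p$ jamming symbols of the third layer. Thus $h(Y|V)\le g\log(LQ)+p\ell+O(1)$. We also have
$$H(V)=(r_0+p)\ell+(m-1)g\log Q+O(1),\qquad \frac{s\ell}{m}-g\le g\log Q\le\frac{s\ell}{m}.$$
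Together these give $H(V|Y)\le cg+O(1)$.

Since $g=\Delta+O(1)$, (9) shows that a user with $e$ direct streams achieves the rate
$$\Big(e+\frac{(L-1)s}{m}\Big)\ell-c\Delta-O(1).$$
The sum of these rates is $d^*\ell-c\Delta-O(1)$. This completes the proof of Theorem 1.

### 5.3 Schemes for the two-user region

Give user 1 all $p$ streams of the third layer and $a_1$ streams of the first. Up to $c\Delta+O(1)$ bits, this achieves $\ell$ times the point
$$\mathsf u_1=\big(a_1+s/3+p,\ \ r_0-a_1+s/3\big).$$
It satisfies $d_1+d_2=d^*$ and $2d_1+d_2=r_2+a_1$.

Put $\mathcal K_0=\ker A_1+\ker A_2$. The space $\mathcal F$ is an image of $(\mathcal K_1/\mathcal K_0)^2$, so $\alpha_i-a_i=\dim\mathcal K/\mathcal K_0\ge p+s/2$. Together with $r_0\le a_1+a_2$, this shows that $\mathsf u_1\in\mathcal D$.

We next achieve
$$\mathsf v_1=\Big(\min\Big\{\alpha_1,\frac{r_2+a_1}{2}\Big\},\ e_1\Big),\qquad e_1=(r_2+a_1-2\alpha_1)^+.$$
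The map $A_2$ takes $\mathcal K/\mathcal K_0$ onto $\mathcal Y_2/(\operatorname{Im}A_1+A_2\ker A_1)$. Hence
$$\dim(\operatorname{Im}A_1+A_2\ker A_1)-\alpha_1\ge r_2+a_1-2\alpha_1.$$
So there is an $e_1$-dimensional subspace $\mathcal V\subseteq A_2\ker A_1$ with $\mathcal V\cap\operatorname{Im}A_1=0$.

Use first-layer streams spanning $A_1\ker A_2$ for user 1 and $\mathcal V$ for user 2. Let $J'$ project onto the orthogonal complement of these two spaces in $\mathcal Y_2$. This complement has dimension $s'=r_2-a_1-e_1$.

If $s'>0$, apply Lemma 4 to the two maps $J'A_1,J'A_2$ on $\mathcal K$, and call their arithmetic term $\Delta'$. User 1 sends the first component of $\Theta k_1$ as information. User 2 sends the second component of $\Theta k_2$ as jamming. The computation of Section 5.2 gives the rates $(a_1+s'/2,\ e_1)\ell=\mathsf v_1\ell$, up to $c\Delta'+O(1)$ bits.

It remains to show that $\Delta'\le\Delta+O(1)$. The two maps are jointly onto, so matrices $w$ of rank 2 contribute $O(1)$ to $\Delta'$. For $w=(w_1,w_2)$, put $M=J'(w_1A_1+w_2A_2)$.

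If $w_2=0$, then $\Lambda(M)\ge(\alpha_1-a_1)\ell-O(1)\ge s'\ell/2-O(1)$.

If $w_2\ne0$, note that $M$ is block triangular for $\mathcal K_0\subseteq\mathcal K_1\subseteq\mathcal K$ and $J'\mathcal Y_0\subseteq J'\mathcal Y_1\subseteq J'\mathcal Y_2$. By the chain rule for Gaussian inputs, $\Lambda(M)$ is at least the sum of $\Lambda$ over the diagonal blocks.

- The first block acts as $w_2J'A_2$ on $\ker A_1$. It contributes at least $(r_0-a_1-e_1)\ell-O(1)$.
- The last block contributes at least $p\ell-O(1)$, by Lemma 1(b).
- Composing the middle block with the fixed map $(\xi,\xi')\mapsto\xi_2+\xi_1'$ on $\mathcal E^2$ gives $[\,w_1T_{12}+w_2T_{11}\ \ \ w_1T_{11}+w_2T_{21}\,]$. By (2), it contributes at least $\frac23s\ell-\Delta\log(2\|w\|)-O(1)$.

Since $s'=(r_0-a_1-e_1)+s+2p$, the total is at least $s'\ell/2-\Delta\log(2\|w\|)-O(1)$. This proves the bound on $\Delta'$.

Define $\mathsf u_2,\mathsf v_2$ by exchanging the users. The point $\mathsf v_1$ meets the bounds on $\mathcal D$ in the directions $(1,0)$ and $(2,1)$, and $\mathsf u_1$ meets them in the directions $(2,1)$ and $(1,1)$. By symmetry, in every nonnegative direction one of the four points does at least as well as all of $\mathcal D$. Hence each point of $\mathcal D$ is dominated by a convex combination of them. Time sharing completes the proof of Theorem 2.

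## 6 Evaluation of the Arithmetic Term

### 6.1 Proof of Corollary 1

The bound on $\mu(w)$ in (a) gives
$$\Lambda(T_w)\ge\lceil\rho s/m\rceil\big(\ell-\tau\log(2\|w\|)\big),$$
so $\Delta$ is bounded.

Conversely, suppose $\Delta$ is bounded. If $0<\mu(w)<1$, take $P=\mu(w)^{-2}$. Then
$$\Lambda(T_w)\le(\lceil\rho s/m\rceil-1)\ell+O(\log(2\|w\|)).$$
By (2), $\frac1m\log(1/\mu(w))=O(\log(2\|w\|))$, as required. The case $\mu(w)=0$ is excluded by letting $P\to\infty$.

For (b), note that $\Lambda(T_w)/\ell\to\operatorname{rank}T_w$ for each $w$. The contribution of $w$ to $\Delta/\ell$ is at most $s/\log(2\|w\|)$, which is uniformly small for large $\|w\|$. Hence $\Delta/\ell\to\Delta_\infty$, and Theorem 1 applies. ∎

### 6.2 Proof of Corollary 2

Order the maps as $T_{12},T_{11},T_{21}$, and identify a row $(w_1,w_2,w_3)$ with the form
$$f=w_1\lambda_1^2+w_2\lambda_1\lambda_2+w_3\lambda_2^2.$$
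The spaces $\mathcal E$ and $\mathcal Y_1/\mathcal Y_0$ split along the Kronecker blocks, as follows.

- On a tall block, $A_i$ is multiplication by $\lambda_i$ from forms of degree $k-1$ to forms of degree $k$. For $k\le1$ the block contributes nothing to $\mathcal F$. For $k\ge2$, the elements of $\mathcal E$ are $(\lambda_2\zeta,\lambda_1\zeta)$, and $T_f$ is multiplication by $f$ from degree $k-2$ to degree $k$.
- On a wide block, $A_1$ and $A_2$ delete the first and the last entry of a sequence of length $k+1$. Passing to $\mathcal F$ deletes both end entries of the result. Then $T_f$ is a convolution with $f$ onto a space of dimension $(k-2)^+$, for every $f\ne0$.
- On a Jordan block, the elements of $\mathcal E$ are $(A_2\zeta,A_1\zeta)$, and $T_f$ induces $f(A_1,A_2)$ on the shortened block.

So $s=\sigma+3t$, where $t$ counts the tall blocks with $k\ge2$.

Let $\phi$ be the greatest common divisor of the rows of $w$, so that $\deg\phi\le3-\rho$. Comparing leading monomials shows that each of the $t$ tall blocks contributes at most $3-\rho$ to $s-\operatorname{rank}T_w$. Equality holds if $\deg\phi=3-\rho$. The shortened Jordan blocks contribute the corank of $\phi(A_1,A_2)$ on them. This is at most $\sum\nu(f)$, summed over the irreducible factors $f$ of $\phi$ with multiplicity. Therefore
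$$\frac{\rho s}{3}-\operatorname{rank}T_w\le\sum_f\Big(\nu(f)-\frac{\sigma\deg f}{3}\Big).\tag{11}$$
There are at most two factors, and each, taken primitive, has $\|f\|\le\|w\|$.

Conversely, given an irreducible $f$, let the rows of $w$ be $f$ times the monomials of degree $2-\deg f$. Then $\|w\|=\|f\|$, and (11) is an equality. ∎

The corank computation also applies to real $w$. In the example of Section 3, if $N\ge3$ and $\mathbf T$ has distinct eigenvalues, the corank is at most $3-\rho\le(3-\rho)N/3$. So $\mu(w)>0$ for all real $w$ of rank $\rho$. By compactness, $\mu$ is bounded below on matrices with orthonormal rows. An integer $w$ of rank $\rho$ has least singular value at least $(c\|w\|)^{-m}$, so Corollary 1(a) gives a constant gap.

### 6.3 Proof of Corollary 3

*Dimensions.* For $L\ge3$, Lemma 1(a) gives $r_1=N$ and, almost everywhere, $r_0=\min(N,L(N-K))$. This yields the stated $d^*$.

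For $L=2$, the space $\mathcal K$ is a generic subspace of dimension $\kappa$. Hence $A_1,A_2$ are generic $N\times\kappa$ matrices of ranks $\alpha_1,\alpha_2$. Each can be multiplied on either side by an invertible matrix, independently of the other. So each pair of subspaces used below is in general position.

Put $\alpha=\alpha_1+\alpha_2$. From the kernels and images we get the stated $a_i$ and $r_2$, and
$$r_0=\min(N,a_1+a_2)=\min(N,\alpha,2\kappa-\alpha).$$
The two summands of $\mathcal K_1$ have dimensions $\kappa-\alpha_i+(\alpha-N)^+$, so
$$p=\big(\min(\alpha,2N-\alpha)-\kappa\big)^+.$$
Now $d^*=(r_0+2r_2-p)/3$. For $\alpha>N$, this is (3). For $\alpha\le N$, it equals $\min(\alpha,\kappa)$, which is again (3) because $\alpha\ge\min(N,\kappa)$.

*Boundedness of $\Delta$.* We may assume $s>0$. First, for almost every channel, $\mu(w)>0$ whenever the rows of $w$ are distinct unit vectors. For $L\ge3$ this follows from Lemma 1(a).

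For $L=2$, a Jordan block of size at least 2 at $0$ would make $A_2\ker A_1$ and $\operatorname{Im}A_1$ intersect nontrivially without spanning $\mathbb R^N$. This contradicts general position, and the same holds at $\infty$. For these $w$ the form $\phi$ is a monomial, so (11) gives the claim.

Fix such a channel, and replace $\mathbf H_i$ by $t^{2^i}\mathbf H_i$, with $t\in[1,2]$. The spaces $\mathcal Y_k$ do not change. After rescaling the components of $\mathcal E$, the map $T_{ij}$ is multiplied by $t^{2^i-2^j}$. Thus $T_1,\dots,T_m$ are multiplied by distinct powers of $t$.

Given $w$, integer row operations bring it to echelon form with respect to decreasing powers. These operations change $\|w\|$ and $\mu(w)$ by factors of at most $(2\|w\|)^c$. By the first claim, applied to the pivot columns, some minor of $T_w$ of order $\lceil\rho s/m\rceil$ is a Laurent polynomial in $t$ with the following properties: its exponents are $O(1)$, and its leading coefficient is a nonzero integer times a nonzero minor of $[T_1\cdots T_m]$.

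Factor this polynomial. Outside a set of $t$ of measure $O(\|w\|^{-m^2-1})$, all its roots are at distance at least $\|w\|^{-m^2-1}$ from $t$. The minor is then at least $(2\|w\|)^{-O(1)}$ in absolute value. Since $T_w$ has norm $O(\|w\|)$, the same lower bound holds for $\mu(w)$.

These measures are summable over $w$, and each minor has only finitely many roots. By the Borel–Cantelli lemma, the condition of Corollary 1(a) holds for almost all $t$. Each scaling preserves null sets, so Fubini's theorem gives the condition for almost all channels. ∎

## 7 Conclusions

For every fixed two-user MIMO multiple access wiretap channel, we located the secrecy capacity region relative to an explicit polygon and found the exact order of the gap. The gap is bounded for almost all channels. It grows like $\log P$ exactly when too many Jordan blocks have eigenvalues at the roots of one rational linear or quadratic form.

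At those exceptional channels, we determine the s.d.o.f. loss only to within a constant factor; its exact value is not found here. Our additive constants depend on the channel. We have not treated fading gains, or three or more users with $K>N$.
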